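\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\U}{\mathrm U}
\newcommand{\La}{\Lambda}
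\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sF}{\mathsf F}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Types on maximal compact subgroups of \lowercase{$p$}-adic classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{22E50; 11F70}

\begin{document}

\begin{abstract}
Let $G$ be a classical group over a non-archimedean local field of odd residual characteristic. Kurinczuk, Skodlerack and Stevens proved that cuspidal types for $G$ which intertwine are conjugate. We remove the hypothesis that both types come from Stevens's construction: for every irreducible cuspidal complex representation of $G$, we classify up to conjugacy all of its types on maximal compact subgroups. Each of them induces irreducibly to $G$. They are parametrized by an explicit finite set of lattice data, cut out by a coisotropy condition.
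\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be a symplectic, special orthogonal or unitary group, with compact centre, over a non-archimedean local field of odd residual characteristic $p$. Representations are smooth and complex unless we say otherwise. By Stevens \cite{St08}, every irreducible cuspidal representation $\pi$ of $G$ is compactly induced from a \emph{cuspidal type} $(J,\lambda)$. By Kurinczuk, Skodlerack and Stevens \cite[Theorem 11.9]{KSS}, cuspidal types which intertwine are conjugate.

This is a uniqueness theorem within the list which the construction produces. The notion of a type, however, is intrinsic: an irreducible representation $\rho$ of a compact open subgroup $K$ is a \emph{type for $\pi$} if $\pi$ is the only irreducible representation of $G$ containing it. On inducing a type to a larger compact subgroup one obtains a sum of types, so it is natural to take $K$ maximal. In this article we determine how an arbitrary such pair $(K,\rho)$ is related to $(J,\lambda)$, and we list all of them.

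\subsection{}\label{intro:data}
The group $G$ is the identity component of the isometry group of an $\varepsilon$-hermitian space $(V,h)$ over a field $F$. Its maximal compact subgroups are the stabilizers $K_L$ of the \emph{vertex lattices}, that is, the lattices $L$ with $L\supseteq L^\#\supseteq\fp_FL$, where $L^\#=\{v\mid h(v,L)\subseteq\fp_F\}$. Let $\fA_L\subseteq\End_F(V)$ be the order stabilizing $L$ and $L^\#$, and let $\fP_L$ be its Jacobson radical.

The cuspidal type is built from a self-dual lattice function $\La$ and an element $\beta$ of the Lie algebra of $G$. These respect an orthogonal decomposition $V=\bigoplus_{i\in I}V^i$ into \emph{blocks}, and each $\beta_i$ generates a field $E_i$. We have $\lambda=\kappa\otimes\tau$, where $\tau$ is a cuspidal representation of a finite quotient $\sG$ of $J$ which acts on the spaces $\La^i(t)/\La^i(t+)$.

Call a lattice $L$ \emph{sandwiched} if $L=\bigoplus L^i$ with $\La^i(t_i+)\subseteq L^i\subseteq\La^i(t_i)$ for some real numbers $t_i$. The group $\sG$ acts on the sandwiched lattices. A \emph{position} is a pair $(L,\tau_0)$, where $L$ is a sandwiched vertex lattice and $\tau_0$ is a representation of its stabilizer $\sG_L$ which induces to $\tau$. There are finitely many positions, and $\sG_L=\sG$ unless the residue field has three elements (Lemma \ref{lem:finite}). A \emph{type at $(L,\tau_0)$} is a type $(K_L,\rho)$ for $\pi$ such that $\rho$ and $\kappa\otimes\tau_0$ have a common constituent on $J\cap K_L$. Finally, we call $L$ \emph{coisotropic} if
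\begin{equation}\label{eq:C}
\beta_iX-X\beta_j\in\fP_L\ \Longrightarrow\ X\in\fA_L,\qquad\text{for all $i\ne j$ and $X\in\Hom_F(V^j,V^i)$.}
\end{equation}

\begin{theorem*}[Theorem \ref{thm:main}]
Let $(J,\lambda)$ be a cuspidal type and $\pi=\ind_J^G\lambda$.
\begin{enumerate}
\item If $(K,\rho)$ is a type for $\pi$ with $K$ maximal compact, then $\ind_K^G\rho\simeq\pi$.
\item Every such pair is conjugate to a type at a position, and this position is unique up to the action of $\sG$. Each position carries at most one type.
\item A position $(L,\tau_0)$ carries a type if and only if $L$ is coisotropic.
\end{enumerate}
Thus the conjugacy classes of types for $\pi$ on maximal compact subgroups are in bijection with the $\sG$-orbits of coisotropic positions.
\end{theorem*}

There is no hypothesis on tameness, on depth, or on the characteristic of $F$. Unlike \cite{KSS}, we do not treat modular coefficients.

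\subsection{}
The types induced from $(J,\lambda)$ are those at the lattices fixed by $J$. If there is a single block and the residue field has more than three elements, then there are no others. In general, when each $L^i$ is a lattice of $\La^i$, condition \eqref{eq:C} is a system of inequalities in the numerical invariants of $\beta$ (Corollary \ref{cor:numerical}). In Example \ref{ex} we solve it for a family of representations of $\mathrm{Sp}_{2e}(F)$. There the number of classes of types grows quadratically with $e$, while the number induced from $(J,\lambda)$ grows linearly.

\subsection{}
The expectation that every type on a maximal compact subgroup is induced from a constructed one is known as the \emph{unicity of types}. For cuspidal representations it was proved by Henniart for $\mathrm{GL}_2$ \cite{Hen}, by Pa\v sk\=unas for $\mathrm{GL}_n$ \cite{Pas}, and by Latham in depth zero and for essentially tame representations of $\mathrm{SL}_n$ \cite{Lat17,Lat18}. Latham and Nevins proved it for tame toral representations of simply connected groups under a lower bound on depth \cite{LN19}, and gave criteria which exclude types from parts of a general tame cuspidal representation \cite{LN21}. Inner forms of $\mathrm{GL}_n$ were studied by Yamamoto \cite{Yam}. For those groups, the recent preprint \cite{GLD} gives a geometric classification of types and a counterexample to the conjectures of \cite{LN21}. For classical groups in positive depth, the closest results known to us are those of \cite{LN19,LN21}.

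\subsection{}
To show that the lattice of a type is sandwiched (Section \ref{sec:sandwich}), we perturb the semisimple character without changing it on $K$. This idea is due to Pa\v sk\=unas and was developed by Latham and Nevins. The rest of the proof uses the $2$-group $Z$ of signs on the blocks, together with reduction modulo $2$. Relative traces give multiplicity one and uniqueness (Section \ref{sec:unique}). The Brauer homomorphism gives existence (Section \ref{sec:exist}), where it takes the place of Hecke algebra isomorphisms like those of Howe and Moy \cite{HM}. Both tools come from the modular theory of finite groups \cite{The}; the Brauer homomorphism was brought to $p$-adic Hecke algebras by Treumann and Venkatesh \cite{TV}. The coisotropy condition appears when $\La$ is moved towards $L$, out of the building of the centralizer of $\beta$ (Sections \ref{sec:split}, \ref{sec:move} and \ref{sec:necessary}).

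\section{Notation and semisimple characters}

\subsection{Lattices}
As in \cite{KSS}, $F/F_{\mathsf o}$ has degree at most two, $h$ is linear in the second variable, and $\psi$ is a Galois-invariant character of $F$ of conductor $\fp_F$. We write $\U(V)$ for the full isometry group. The map $L\mapsto K_L$ is a bijection from vertex lattices to maximal compact subgroups of $G$. Two representations of compact open subgroups \emph{meet} if they have a common constituent on the intersection. We put $\chi^x(g)=\chi(xgx^{-1})$, and write $e_\chi$ for the idempotent of a character $\chi$.

For $a\in\End_F(V)$ put $\psi_a(g)=\psi(\tr a(g-1))$. Let $v\otimes w^*$ be the map $x\mapsto vh(w,x)$, and let
\[
c(v,w)=v\otimes w^*-\varepsilon\,w\otimes v^*,
\]
which is skew. The lattice $\fP_L$ is the dual of $\fA_L$ for $\psi\circ\tr$. It is spanned by the $v\otimes w^*$ and $w\otimes v^*$ with $v\in L$ and $w\in L^\#$. In particular
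\begin{equation}\label{eq:trivial}
\tr(cg)\in\fp_F\quad\text{and}\quad\psi_c(g)=1,\qquad\text{for $c\in\fP_L$ and $g\in K_L$.}
\end{equation}
Since $p$ is odd, linear equations with skew data can be solved by skew elements, and we do so without comment. We pass to the group by $\Cay(m)=(1+\frac m2)(1-\frac m2)^{-1}$.

All valuations extend the normalized valuation of $F$. We index lattice sequences by real numbers, with rational jumps, so that $\La(t+1)=\fp_F\La(t)$, and self-duality means $\La(t)^\#=\La((-t)+)$. The filtrations $\fa_t(\La)$ of $\End_F(V)$ and $P^t(\La)$ of $G$ are indexed likewise, and we write $P^+$ for $P^{0+}$. We use $\gr$ for associated graded objects. For a lattice $L$, the subspaces $\gr_tL$ and $\gr_{-t}L^\#$ are each other's annihilators.

We fix an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_2$, with ring of integers $\cO$ and residue field $\FF$. We identify the irreducible representations of a pro-$p$ group over $\mathbb C$ and over $\FF$. The group algebra of a compact group always means that of its quotient by a small enough open normal pro-$p$ subgroup.

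\subsection{Corestrictions}
Let $\gamma$ be skew, with $F[\gamma]$ a field whose multiplicative group normalizes $\La$. We can write $h=\ell_\gamma\circ h_\gamma$, with $h_\gamma$ a form over $F[\gamma]$ defining the same duality on lattices over $\fo_{F[\gamma]}$ \cite[\S5]{BS}. Let $B_\gamma$ be the centralizer of $\gamma$ and $\fb_t=\fa_t\cap B_\gamma$. The tame corestriction $s_\gamma:\End_F(V)\to B_\gamma$ is the bimodule map with $\tr(ax)=\ell_\gamma(\tr s_\gamma(a)x)$ for $x\in B_\gamma$. It sends $v\otimes w^*$ to the rank one operator given by the same formula with $h_\gamma$. If $F[\gamma]^\times$ also normalizes $\La'$, a common splitting basis shows that $s_\gamma$ maps $\fa_t(\La)\cap\fa_{t'}(\La')$ onto $\fb_t(\La)\cap\fb_{t'}(\La')$. For semisimple $\gamma$, the map $s_\gamma$ is defined block by block and vanishes between different blocks.

The space $\gr V$ is a free module over the graded field $\sF_\gamma=\gr F[\gamma]$. The class $\bar b$ of an element $b\in\fb_{-t}$ in degree $-t$ acts on it. The characteristic polynomial of $\bar b$ is a reduction of that of $b$, so it does not depend on $\La$. We factor polynomials over the fraction field of $\sF_\gamma$.

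\subsection{Semisimple characters}
Let $\beta$ define a self-dual semisimple stratum on $\La$. Let $k(\beta)>0$ be minus its critical exponent, with $k(0)=\infty$. We write $H^t(\beta,\La)\subseteq J^t(\beta,\La)$ for the usual subgroups of $G$; thus $H^+$ and $J^+$ are the groups $H^1_-$ and $J^1_-$ of \cite{KSS}. Semisimple characters are always self-dual. An \emph{approximation to $\beta$ at level $t$} is a skew semisimple element $\gamma$, preserving the blocks of $\beta$, with $k(\gamma)>t$ and $\beta-\gamma\in\fa_{-t}$. Its \emph{derived element} is $b=s_\gamma(\beta-\gamma)$.

We use the following facts. For (S1)--(S4) see \cite[Chapter 3]{BK}, \cite[\S3]{St05}, \cite{MiSt} and \cite[Propositions 8.4 and 8.13]{KSS}.
\begin{enumerate}[label=(S\arabic*)]
\item Approximations $\gamma$ exist at each level $t>0$. We have $H^t(\beta)=H^t(\gamma)$, and on this group the semisimple characters for $\beta$ are the $\theta_\gamma\psi_{\beta-\gamma}$, with $\theta_\gamma$ semisimple for $\gamma$. If $k(\beta)\ge t$, the same holds on $H^{t/2+}$, and $J^{t/2}(\beta)=J^{t/2}(\gamma)$. In that case $H^+(\beta)$ and $J^+(\beta)$ are the products of these two groups with $P^+\cap B_\beta$.
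\item Each element of $\fa_{-t}\cap\ker s_\gamma$ is a commutator $[\gamma,m]$ with $m\in\fa_{k(\gamma)-t}$. If $0<t<k(\gamma)$, and $x$ fixes $\La$ and satisfies $x^{-1}\gamma x-\gamma\in\fa_{-t}$, then $x$ normalizes $H^{t/2+}(\gamma)$ and $J^{t/2}(\gamma)$, and $\theta_\gamma^x=\theta_\gamma\psi_{x^{-1}\gamma x-\gamma}$ on $H^t(\gamma)$.
\item Let $0\le t<k(\gamma)$. The transfer of $\theta_\gamma$ to $H^{t+}(\gamma,\La')$, which we also write $\theta_\gamma$, is the unique semisimple character for $\gamma$ meeting $\theta_\gamma|_{H^{t+}(\gamma,\La)}$. The intertwining of these two characters is $S_t(\La')\U(V)_\gamma S_t(\La)$. Here $S_t$ is generated by $J^{k(\gamma)/2}$ and the $x\in P^{k(\gamma)-t}$ with $x^{-1}\gamma x-\gamma\in\fa_{-t}$. Moreover $S_0\subseteq J^+$.
\item The commutator form of $\theta_\gamma$ is non-degenerate on $J^{t+}/H^{t+}$ for $0\le t<k(\gamma)$. The intertwining spaces of the resulting Heisenberg representation of $J^+$ have dimension at most one.
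\item A semisimple character restricts to a semisimple character on any $\beta$-stable orthogonal summand of $V$ which splits $\La$, and the endo-classes of the blocks are preserved. Distinct blocks have distinct endo-classes, and semisimple characters of groups $H^+$ which intertwine involve the same endo-classes \cite[\S5]{St08}, \cite[\S9, Theorem 12.9]{KSS}.
\item Let $0<t<k(\gamma)$, and let $a\in\fa_{-t}$ be skew, with the class of $s_\gamma(a)$ acting semisimply on $\gr V$. Then, for some $x\in P^+$ as in (S2), the element $x^{-1}(\gamma+a)x$ is congruent modulo $\fa_{-t+}$ to a self-dual semisimple $\beta'$, with $k(\beta')\ge t$, to which $\gamma$ is an approximation. In each block of $\gamma$, the blocks of $\beta'$ correspond to the isotypic components of $\gr V$ \cite[\S6]{SkSt}, \cite[Proposition A.6, \S A.4]{KSS}.
\end{enumerate}

The next two lemmas are graded forms of standard arguments; compare \cite[Proposition 9.17]{SkSt}.

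\begin{lemma}\label{lem:poly}
Let $0<t<k(\gamma)$, and let $a\in\fa_{-t}(\La)$ and $a'\in\fa_{-t}(\La')$ be skew. If the characters $\theta_\gamma\psi_a$ of $H^t(\gamma,\La)$ and $\theta_\gamma\psi_{a'}$ of $H^t(\gamma,\La')$ intertwine, then the classes of $s_\gamma(a)$ and $s_\gamma(a')$ have the same characteristic polynomial on each block of $\gamma$.
\end{lemma}

\begin{proof}
Write the intertwining element as $x'g_0x$, by (S3). By (S2), conjugation by $x$ or $x'$ does not change the characters on $P^t\cap B_\gamma$. Since $g_0$ intertwines the characters $\theta_\gamma$, it intertwines $\psi_a$ with $\psi_{a'}$ on these groups. So it conjugates an element of $s_\gamma(a)+\fb_{-t+}(\La)$ into $s_\gamma(a')+\fb_{-t+}(\La')$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $\beta$ be simple with $k(\beta)\ge t$, and let $\gamma$ be an approximation at level $t$ with derived element $b$. Then $\sF_\gamma[\bar b]=\sF_\beta$ in $\gr\End_F(V)$.
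\end{lemma}

\begin{proof}
If $x\in\fa_s\cap B_\beta$ then $[\gamma,x]=[\gamma-\beta,x]\in\fa_{s-t}$. By (S2), the class $\bar x$ lies in $\gr B_\gamma$, and applying $s_\gamma$ shows that it commutes with $\bar b$. So $\sF_\gamma[\bar b]$ lies in the commutant $\sF_\beta$ of $\gr B_\beta$. The two have the same degree by \cite[2.2.8, 2.4.1]{BK}.
\end{proof}

Iterating, $\sF_\gamma[\bar b]\subseteq\sF_\beta$ for an approximation to a simple $\beta$ at any level. In particular $\bar b$ is zero or invertible. If it is zero, (S2) lets us \emph{improve} $\gamma$: some $P^+$-conjugate of it is an approximation at a lower level. These statements extend to levels $t\le0$ by rescaling.

\section{Cuspidal types}

From now on we fix a cuspidal type $(J,\lambda)$ as in \cite[Definition 11.6]{KSS}, and put $\pi=\ind_J^G\lambda$. Besides the notation of \S\ref{intro:data}, we have the semisimple character $\theta$ of $H^+=H^+(\beta,\La)$, with block restrictions $\theta_i$, and the Heisenberg representation $\eta=\kappa|_{J^+}$. We have $J=P(\La_E)J^+$, where $P(\La_E)$ is the stabilizer of $\La$ in the centralizer $G_\beta$, and $\sG=J/J^+=\prod_i\sG_i$.

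Put $e_i=e(E_i/F)$. The jumps of $\La^i$ lie in $\frac1{2e_i}\ZZ$, so they form one or two classes modulo $\frac1{e_i}\ZZ$. Each non-zero $\gr_tV^i$ is a unitary, symplectic or orthogonal space over the residue field $k_{E_i}$, and is not an orthogonal hyperbolic plane. We call these the \emph{residual spaces}. The group $\sG_i$ is the product of their isometry groups, one for each class; if $G$ is orthogonal and $\beta_i=0$, it is the subgroup of determinant one.

We need three further facts.
\begin{enumerate}[label=(T\arabic*)]
\item The $\theta$-eigenspace of $\pi$ is $\lambda$. This is the reduction to level zero of \cite{KS}: each non-trivial double coset in $JG_\beta J$ contributes a proper Jacquet module of $\tau$.
\item If $\La'$ is a self-dual lattice function normalized by $F[\beta]^\times$, with $\fa_0(\La')\subseteq\fa_0(\La)$, then $\kappa|_{P^+(\La'_E)J^+}$ and the Heisenberg representation of $J^+(\beta,\La')$ induce the same irreducible representation of $P^+(\La')$ \cite[\S\S3--4]{St08}.
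\item If $(K,\rho)$ is a type for $\pi$, then $\ind_K^G\rho$ is a sum of copies of $\pi$. So any irreducible representation of a compact open subgroup which meets $\rho$ occurs in $\pi$.
\end{enumerate}

Let $Z\subseteq J$ be the group of elements which act by $\pm1$ on each block, and by $1$ on a block with $\beta_i=0$. It embeds in the centre of $\sG$, and its centralizer is $G^Z=G\cap\prod\U(V^i)$.

For $i\ne j$, let $d_{ij}$ be the least level at which $V^i$ and $V^j$ lie in the same block of an approximation to $\beta$. This is an ultrametric on $I$. At level $d_{ij}$, the derived classes $\bar b_i$ and $\bar b_j$ have distinct irreducible minimal polynomials, by Lemma \ref{lem:field} and (S6).

Call a subgroup of $\sG$ \emph{large} if some representation induced from it is a non-zero multiple of $\tau$. The first step of the next proof is the opposite parabolic argument used for imprimitive modules in \cite{HHM}.

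\begin{lemma}\label{lem:finite}
Let $\sQ\subseteq\sG$ be large, and let $W$ be a residual space, over $k=k_{E_i}$.
\begin{enumerate}
\item No non-zero totally isotropic $k$-subspace of $W$ is $\sQ$-stable.
\item If $W$ has a non-zero proper $\sQ$-stable $k_F$-subspace, then $W$ is an orthogonal line, or an anisotropic orthogonal plane over $\mathbf F_3$.
\end{enumerate}
In particular, for a position $(L,\tau_0)$, the group $\sG_L$ is a product of subgroups of index at most two in the $\sG_i$, and it equals $\sG$ if $k_F\neq\mathbf F_3$.
\end{lemma}

\begin{proof}
Since $\tau$ has a central character, $\sQ$ contains the centre of $\sG$. Let $X\neq0$ be a totally isotropic subspace of $W$, and $U_X$ the unipotent radical of its stabilizer. By cuspidality and Mackey's formula, $\sQ\cap U_X\ne1$. On the other hand, an element $u\in U_X$ which stabilizes a subspace $X'$ in perfect duality with $X$ is trivial: it fixes $X'$ pointwise, so $(u-1)W\subseteq X\cap X'^\perp=0$. This proves (i). It also shows that there is no semilinear bijection $\varphi$ of $W$ which commutes with $\sQ$ and puts some $X$ in perfect duality with $\varphi X$.

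Suppose that $W$ is isotropic. By (i), a non-zero proper stable $k$-subspace $W'$ is non-degenerate. Let $\varphi$ be $1$ on $W'$ and $-1$ on $W'^\perp$. Let $X$ be the graph of an anti-isometry between non-degenerate lines (planes, in the symplectic case) of $W'$ and $W'^\perp$. This pair is excluded, so $W$ is irreducible over $k$.

The norm one group of a quadratic extension of $\mathbf F_q$ lies in no proper subfield, and for $q>3$ neither does its subgroup of index two. So if $W$ is unitary, every stable $k_F$-subspace is a $k$-subspace, and (ii) holds.

Let $W$ be symplectic or isotropic orthogonal, and reducible over $k_F$. It is semisimple over $k_F$, so the commutant of $\sQ$ is not a division algebra and contains a map which is not $k$-linear. Decomposing the commutant as a $k$-bimodule, we find in it a bijection $\varphi$ which is semilinear for $a\mapsto a^{q}$, where $3\le q$ and $q^2\le|k|$. Then $h(v,\varphi v)=0$ for all isotropic $v$. In the symplectic case, polarizing and scaling $v$ gives $\varphi=0$. In the orthogonal case, take a conic $v_0+tv_1+t^2v_2$ of isotropic vectors in a non-degenerate ternary subspace. The polynomial $\sum t^{a+qb}h(v_a,\varphi v_b)$ has distinct exponents less than $|k|$ and vanishes on $k$. Hence $h(\cdot,\varphi\,\cdot)$ vanishes on every such subspace, and again $\varphi=0$. Both cases are therefore impossible.

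Finally let $W$ be an anisotropic orthogonal plane, and $C=\mathrm{SO}(W)$, a norm one group as above. The restriction $\tau|_C$ involves at most two characters, so $[C:C\cap\sQ]\le2$. Thus $W$ is irreducible over $k_F$ unless $k=\mathbf F_3$. In that case the stabilizer of a line has index two in $\mathrm O(W)$.
\end{proof}

\section{Rigidity and split characters}\label{sec:split}

In this section we isolate the way in which a group of signs acts on the intertwining of a character.

\subsection{Rigid triples}
A \emph{Heisenberg triple} $(H,N,\vartheta)$ consists of compact open pro-$p$ subgroups $H\lhd N$ of $G$, with $N/H$ elementary abelian, and an $N$-invariant character $\vartheta$ of $H$ with non-degenerate commutator form. Let $\sigma$ be the irreducible representation of $N$ containing $\vartheta$.

Suppose that an elementary abelian $2$-group $Y\subseteq G$ normalizes the triple. Its eigenspaces in $N/H$ are mutually orthogonal, so each $Y$-stable totally isotropic subspace lies in a $Y$-stable Lagrangian. On the preimage $D$ of the latter, $\vartheta$ has an odd number of extensions, so it has a $Y$-stable extension $\alpha$. We call $(D,\alpha)$ a \emph{polarization}; it satisfies $\sigma=\ind_D^N\alpha$.

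\begin{definition}
The triple is \emph{$Y$-rigid} if each $D$-double coset in $\U(V)$ which intertwines $\alpha$ meets the centralizer of $Y$.
\end{definition}

By coprime action, it is the same to ask that these double cosets be $Y$-stable, or that $Y$ centralize the Hecke algebra of $\alpha$. As irreducible representations separate the Hecke algebra, it is also the same to ask that no irreducible representation of $\U(V)$ contain two different extensions of $\sigma$ to $YN$; this then holds for $G$ too. The last form shows that a $Y$-stable triple is rigid if its representation contains that of a rigid triple.

Suppose that a $Y$-stable $N$-double coset has a one-dimensional intertwining space for $\sigma$. Then it contains a unique $D$-double coset intertwining $\alpha$, which must be $Y$-stable. So $(H^+,J^+,\theta)$ is $Z$-rigid, by (S3) and (S4).

\begin{lemma}\label{lem:star}
Let $(H,N,\vartheta)$ be $Y$-rigid, and let $(K,\rho)$ be a type for $\pi$ which meets $\vartheta$. Let $\hat\sigma$ be the extension of $\sigma$ to $YN$ which occurs in $\pi$.
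\begin{enumerate}
\item We have $K\cap yN\neq\emptyset$ for all $y\in Y$.
\end{enumerate}
Suppose further that $Y\subseteq K$.
\begin{enumerate}[resume]
\item Each irreducible $\sigma_0\subseteq\rho|_{N\cap K}$ which meets $\vartheta$ has an extension $\omega$ to $Y(N\cap K)$ such that the $\sigma_0$-isotypic parts of $\rho$ and of $\hat\sigma$ are $\omega$-isotypic.
\item If $\mathbf Q$ is the image of $N\cap K$ in $N/H$, then $\mathbf Q^\perp\cap[Y,N/H]$ is totally isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega\subseteq\rho|_{K\cap YN}$ be irreducible and meet $\vartheta$. By Mackey's formula it occurs in some extension of $\sigma$, and by (T3) any such extension is $\hat\sigma$. So for a character $\chi\ne1$ of $Y$, the twist $\omega\otimes\chi$ does not occur in $\hat\sigma$, and therefore not in $\rho$. This gives (i) and, by Clifford theory, (ii).

If $u\in N$ has image in $\mathbf Q^\perp$, then $\sigma(u)$ commutes with $N\cap K$. By (ii) it commutes with $Y$ on the $\sigma_0$-isotypic part. The commutators $[y,u]$ thus have a common fixed vector, so their images span a totally isotropic subspace. This subspace is $\mathbf Q^\perp\cap[Y,N/H]$.
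\end{proof}

\subsection{Split characters}
A \emph{split datum} of level $d>0$ on a self-dual $\La'$ consists of the following: a skew semisimple $\gamma$ with $k(\gamma)>d$; a semisimple character $\theta_\gamma$; a skew $a\in\fa_{-d}(\La')$; and an involution $z\in G$ which fixes $\La'$, $\gamma$ and $a$. Putting $b=s_\gamma(a)$, we require that, in each block of $\gamma$, the characteristic polynomials of $\bar b$ on the two eigenspaces of $z$ be coprime. \emph{Off-diagonal} will mean anticommuting with $z$. All filtrations in this subsection are those of $\La'$.

\begin{lemma}\label{lem:delta}
The map $m\mapsto[\gamma+a,m]$ has an inverse $\delta$ on off-diagonal elements. If $c\in\fa_t$ is off-diagonal, then $\delta c\in\fa_{t+d}$ and $[\gamma,\delta c]\in\fa_t$. The class of $\delta c$ in degree $t+d$ is the unique off-diagonal $\bar m\in\gr B_\gamma$ with $[\bar b,\bar m]=s_\gamma(\bar c)$.
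\end{lemma}

\begin{proof}
By coprimality $\bar m$ exists and is unique; lift it to $m\in\fb_{t+d}$. By (S2), $c-[\gamma+a,m]$ is congruent modulo $\fa_{t+}$ to $[\gamma,m']$, and so to $[\gamma+a,m']$, for some $m'\in\fa_{t+k(\gamma)}$. Now iterate.
\end{proof}

Let $H_z$ be generated by $H^d(\gamma)$ and the elements of $H^{d/2+}(\gamma)$ inverted by $z$. Let $N_z$ be generated by $J^d(\gamma)$ and the elements of $J^{d/2}(\gamma)$ inverted by $z$. Put $\vartheta=\theta_\gamma\psi_a$ on $H_z$.

The space $N_z/H_z$ is the orthogonal sum of the image of $N_z\cap P^{d/2+}$ and the skew off-diagonal part of $\fb_{d/2}/\fb_{d/2+}$. On the first summand the commutator form is that of $\theta_\gamma$, and on the second it is $\psi(\tr a[m,m'])$. So $(H_z,N_z,\vartheta)$ is a Heisenberg triple, by (S4) and Lemma \ref{lem:delta}. Moreover, for a skew off-diagonal $c\in\fa_{-d/2}$, the character $\psi_c$ of $N_z/H_z$ is given by pairing with the class $u(c)$ of $\delta c$ in the second summand, and
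\begin{equation}\label{eq:pair}
\langle u(c),u(c')\rangle=\psi(\tr c\,\delta c').
\end{equation}

\begin{proposition}\label{prop:rigid}
The triple $(H_z,N_z,\vartheta)$ is $\langle z\rangle$-rigid.
\end{proposition}

\begin{proof}
If $x$ is as in (S2), with $t=d$, and commutes with $z$, then replacing $\gamma+a$ by $x^{-1}(\gamma+a)x$ conjugates the triple. We use this freely.

Suppose first that $\bar b$ acts semisimply. Apply (S6) on both eigenspaces of $z$, and then (S1). We may assume that $\vartheta$ is the restriction of a semisimple character $\theta'$ for some $\beta'$ with $k(\beta')\ge d$, and that $z$ acts by a sign on each block of $\beta'$. In the next two paragraphs, $H^s$, $J^+$ and $S_s$ refer to $\beta'$. By (S1), $H_z$ and $N_z$ contain all elements inverted by $z$ in $H^+$ and $J^+$ respectively.

Let $g$ intertwine both $\vartheta$ and $\theta'|_{H^{s+}}$, where $0<s<d$. Write $g=x'g_0x$ by (S3). The map $x\mapsto\chi_x=\theta'^x/\theta'$ is a $z$-equivariant homomorphism from $S_s$ to the characters of $H^s/H^{s+}$. The $z$-fixed elements of $S_s$ normalize the triple. Multiplying $g$ by such elements on both sides, we arrange that $z$ inverts $\chi_x$ and $\chi_{x'}$. Now $g$ intertwines $\theta'|_{H^s}$ if and only if $\chi_x\chi_{x'}^{g_0}$ is trivial on $W=H^s\cap g_0^{-1}H^sg_0$. It is trivial on the fixed points $W^z$. It is also trivial on $W\cap H_z\cap g_0^{-1}H_zg_0$, because $g$ intertwines $\vartheta$ and $S_s$ normalizes $H_z\cap H^s$ (the commutators lie in $H^d$). These two subgroups generate $W$. So $g$ intertwines $\theta'|_{H^s}$.

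By descending induction on $s$, we need only consider $g\in J^+\U(V)_{\beta'}J^+$. Let $N^-$ be generated by $H_z$ and the elements of $J^+$ inverted by $z$. Then $J^+=(J^+)^zN^-$, and the first factor normalizes the Heisenberg triple $(H_z,N^-,\vartheta)$. So for this triple we need only consider $g\in\U(V)_{\beta'}$. The Heisenberg representation of $J^+$ is the tensor product of those of $(J^+)^z$ and $N^-$, and its $g$-intertwining space factors accordingly. By (S4) each factor is a line. Thus $(H_z,N^-,\vartheta)$ is rigid, and hence so is $(H_z,N_z,\vartheta)$.

In general, take a maximal chain of totally isotropic $\sF_\gamma[\bar b]$-submodules of $\gr V$, compatible with $z$. With their orthogonals, they form a self-dual filtration with semisimple quotients. Separating its steps slightly, we get a self-dual $\La''$ near $\La'$, fixed by $z$ and normalized by $F[\gamma]^\times$, for which $b\in\fb_{-d}(\La'')$ has semisimple class. By (S2) we may assume that $a\in\fa_{-d}(\La')\cap\fa_{-d}(\La'')$. The groups $J^t$ are defined by closed conditions on the lattice function, so $N_z(\La'')\subseteq N_z(\La')$. The two characters $\vartheta$ meet, by (S3). So the representation of the triple on $\La'$ contains that of the rigid triple on $\La''$.
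\end{proof}

\begin{corollary}\label{cor:inv}
Let $d/2<\mu\le d$. If a type $(K,\rho)$ for $\pi$ meets $\vartheta|_{H_z\cap P^\mu}$, then $K\cap zP^{(d-\mu)+}\ne\emptyset$.
\end{corollary}

\begin{proof}
Let $d/2<s<d$, and let $y\in\fa_{-s}$ be skew and off-diagonal. By Lemma \ref{lem:delta} and (S2),
\begin{equation}\label{eq:conj}
\vartheta^{x}=\vartheta\psi_y\quad\text{on }H_z\cap P^s,\qquad\text{where }x=\Cay(\delta y)\in P^{d-s}.
\end{equation}
These are all the extensions of $\vartheta|_{H_z\cap P^{s+}}$ to $H_z\cap P^s$. By descending induction on $s$, some $P^{(d-\mu)+}$-conjugate of $\rho$ meets $\vartheta$. Apply Lemma \ref{lem:star}(i).
\end{proof}

\section{Moving the lattice function}\label{sec:move}

In this section we translate \eqref{eq:C} into a statement about lattice functions $\La'$ on which $\theta$ gives a split datum. Until \S\ref{ss:cois} we work in a single block, and drop the index $i$. All the $\La'$ which occur are self-dual and satisfy
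\begin{equation}\label{eq:near}
\fa_{0+}(\La)\subseteq\fa_0(\La').
\end{equation}
For an element with invertible class in $\gr\End_F(V)$ relative to $\La$, membership of $\fa_t(\La')$ then depends only on that class.

\begin{lemma}\label{lem:adjust}
Let $\beta'$ be skew and simple, and let $\gamma$ be an approximation to it on $\La$ at level $t$, with derived element $b$.
\begin{enumerate}
\item Suppose that $F[\gamma]^\times$ normalizes $\La'$, that $\bar b\ne0$, and that $b\in\fa_{-t'}(\La')$. Then $\fa_{-t+}(\La)\subseteq\fa_{-t'}(\La')$, and after conjugating $\gamma$ by $P^+(\La)$ we have $\beta'-\gamma\in\fa_{-t}(\La)\cap\fa_{-t'}(\La')$.
\item Suppose that $F[\beta']^\times$ normalizes $\La'$. After such a conjugation, $\gamma$ is an approximation at level $t$ on both $\La$ and $\La'$, and $\beta'-\gamma\in\fa_{-t+}(\La')$ if $\bar b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
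In (i) we have $\fa_{-t+}(\La)=b\,\fa_{0+}(\La)$. Choose $a\in\fa_{-t}(\La)\cap\fa_{-t'}(\La')$ with $s_\gamma(a)=b$. By (S2), some conjugate of $\gamma$ is congruent to $\beta'-a$ modulo $\fa_{-t+}(\La)$. For (ii), improve $\gamma$ until its derived class is non-zero, or until $\beta'-\gamma\in\fa_{-t+}(\La')$. By Lemma \ref{lem:field}, $F[\gamma]^\times$ normalizes $\La'$, and in the first case (i) applies with $t'$ equal to the level reached.
\end{proof}

In (ii), if $k(\beta')\ge t$, an identity $\theta_{\beta'}=\theta_\gamma\psi_{\beta'-\gamma}$ on $H^t(\gamma,\La)$ implies the same identity on $H^t(\gamma,\La')$, by (S1) and (S3).

\subsection{Admissible lattice functions}
Fix a defining sequence $\beta=\beta^{(0)},\beta^{(1)},\dots,0$, in which $\beta^{(l+1)}$ is an approximation to $\beta^{(l)}$ at level $k(\beta^{(l)})$. Given $d>0$, let $\beta^\flat$ be the first term with $k(\beta^\flat)\ge d$, and put $F^\flat=F[\beta^\flat]$. If $\beta^\flat=\beta$, put $r=0$ and $\nu=0$. Otherwise let $r<d$ be the value of $k$ on the preceding term, and put $\nu=s_{\beta^\flat}(\beta-\beta^\flat)$. Its class in degree $-r$ is invertible.

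\begin{definition}
If $r>0$, a self-dual $\La'$ is \emph{$d$-admissible} if it satisfies \eqref{eq:near}, is normalized by $(F^\flat)^\times$, and has $\nu\in\fa_{-d}(\La')$. If $r=0$, only $\La$ itself is $d$-admissible.
\end{definition}

The function $\La$ is always admissible. By Lemma \ref{lem:field}, a $d$-admissible function is $d'$-admissible for all $d'\ge d$.

\begin{proposition}\label{prop:ideal}
Let $\La'$ be $d$-admissible, and let $\gamma$ be an approximation to $\beta$ on $\La$ at level $d$. After conjugating $\gamma$ by $P^+(\La)$, we have $\beta-\gamma\in\fa_{-d}(\La)\cap\fa_{-d}(\La')$, and the following holds. Write $\theta=\theta_\gamma\psi_{\beta-\gamma}$ on $H^d(\gamma,\La)$, and put $\vartheta=\theta_\gamma\psi_{\beta-\gamma}$ on $H'=H^d(\gamma,\La')$. If a compact group $K$ contains $P^+(\La)$ and $H'$, then $e_\theta$ lies in the two-sided ideal of $\FF[K]$ generated by $e_\vartheta$.
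\end{proposition}

\begin{proof}
Use Lemma \ref{lem:adjust}(i) to arrange that $\beta-\beta^\flat\in\fa_{-r}(\La)\cap\fa_{-d}(\La')$. Then apply Lemma \ref{lem:adjust}(ii) to $\beta^\flat$ and $\gamma$. Put $P=P^r(\La)$ if $r>0$, and $P=P^+(\La)$ otherwise. On $H^+\cap P$ we have $\theta=\theta_{\beta^\flat}\psi_{\beta-\beta^\flat}$, and $\vartheta$ is given by the same formula. So $\theta$ meets $\vartheta_1=\vartheta|_{H'\cap P}$. By (S3), only one irreducible representation of $P^+(\La)$ contains $\theta$, and this must contain $\vartheta_1$. Hence $e_\theta$ lies in the ideal generated by $e_{\vartheta_1}$. If $r=0$ then $\vartheta_1=\vartheta$, and we are done.

Let $r>0$. Dualizing $\fa_{-r+}(\La)\subseteq\fa_{-d}(\La')$ gives $P^{d+}(\La')\subseteq P$. So $e_{\vartheta_1}$ is a sum of idempotents of characters $\vartheta\psi_y$, with $y\in\fa_{-r+}(\La)$ skew. We show that $\beta+y$ is $P^+(\La)$-conjugate to an element of $\beta+\fa_{-d+}(\La')$. By (S2), each $\vartheta\psi_y$ is then conjugate to $\vartheta$, and the result follows.

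Let $\fb$ refer to $\beta^\flat$. We claim that
\begin{equation}\label{eq:onto}
\fb_{-s}(\La)\subseteq[\nu,\fb_{r-s}(\La)]+\fb_{-d+}(\La'),\qquad\text{for }s<r.
\end{equation}
The left side is spanned by rank one operators $v\otimes\phi$. Modulo the first summand, such an operator is congruent to $\nu^mv\otimes\phi\nu^{-m}$ for every $m$. Write $\deg'$ for degrees relative to $\La'$. By \eqref{eq:near}, $\deg'(\nu^{m-1}v)+\deg'(\phi\nu^{-m})\ge0$. If no $\nu^mv\otimes\phi\nu^{-m}$ lay in $\fb_{-d+}(\La')$, we would get $\deg'(\nu^mv)\le\deg'(v)-md$ for all $m\ge0$. But $\deg'(\nu^mv)+mr$ is bounded, and $r<d$. This proves \eqref{eq:onto}.

By \eqref{eq:onto} and (S2), any $y\in\fa_{-s}(\La)$ with $s<r$ is congruent modulo $\fa_{-s+}(\La)+\fa_{-d+}(\La')$ to some $[\beta,m]\in\fa_{-s}(\La)$ with $m\in\fa_{0+}(\La)$. Conjugating by $\Cay(m)$ therefore lowers $s$. As $P^+(\La)$ normalizes the open lattice $\fa_{-d+}(\La')$, finitely many steps suffice.
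\end{proof}

Let $L$ be the component in our block of the lattice of a position. For $M\in\{L,L^\#\}$ put
\[
\xi_d(M)=\min_{m\ge0}\big(\val h_{\beta^\flat}(M,\nu^mM)+md\big).
\]
If $t$ is the least degree occurring in $M$, then $\xi_d(M)\ge2t$. Hence $\xi_d(L)+\xi_d(L^\#)\ge0$. If $r=0$ then $\xi_d(M)=2t$, by Lemma \ref{lem:finite}(i).

\begin{lemma}\label{lem:exist}
Let $x,y$ be rational with $x+y\le0$. There is a $d$-admissible $\La'$ with $L\subseteq\La'(x)$ and $L^\#\subseteq\La'(y)$ if and only if $2x\le\xi_d(L)$ and $2y\le\xi_d(L^\#)$. In particular, $\xi_d$ is non-decreasing in $d$.
\end{lemma}

\begin{proof}
The inequalities are necessary, by self-duality. If $r=0$ they are clearly sufficient, so let $r>0$. Let $\La_0(t)$ be the sum of the lattices $f\nu^mL$ with $\val f-md+x\ge t$ and $f\nu^mL^\#$ with $\val f-md+y\ge t$, where $f\in(F^\flat)^\times$ and $m\ge0$. Since $r<d$, this is a lattice function. It satisfies all the conditions of admissibility except self-duality, and so does its dual $\La_0^\#$.

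We have $\val h_{\beta^\flat}(L,\nu^mL^\#)\ge-mr\ge x+y-md$. Together with the hypotheses, this gives $\La_0\subseteq\La_0^\#$. Now take
\[
\La'(t)=\sum_s\La_0(t-s)\cap\La_0^\#(t+s).
\]
In a common splitting basis this is the midpoint of $\La_0$ and $\La_0^\#$, so it is self-dual.
\end{proof}

In the situation of Proposition \ref{prop:ideal}, put $b=s_\gamma(\beta-\gamma)$. We say that the block is \emph{invertible} or \emph{null} according to the class of $b$ in degree $-d$ relative to $\La$. Let $R=(T-\bar b)^{-1}$ be the resolvent of its class relative to $\La'$.

\begin{lemma}\label{lem:extreme}
Suppose that $M\subseteq\La'(x)$ with $2x=\xi_d(M)$. Then there are $v,v'\in M$ whose classes in degree $x$ satisfy $h_\gamma(\bar v',R\bar v)\ne0$. If the block is null, this rational function can be taken to be a monomial in $T^{-1}$.
\end{lemma}

\begin{proof}
Suppose that the block is invertible. Then $\nu\in b\,\fa_{0+}(\La)$, so the minimum defining $\xi_d(M)$ is attained at $m=0$. By Lemma \ref{lem:field}, each element of $(F^\flat)^\times$ is, modulo $1+\fa_{0+}(\La)$, a sum of monomials $fb^m$ of the same degree, with $f\in F[\gamma]$. So some $h_\gamma(\bar v',\bar b^m\bar v)$ is non-zero.

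Suppose that the block is null. Then $\sF_\gamma=\sF_{\beta^\flat}$, so the graded corestrictions for $\gamma$ and $\beta^\flat$ agree up to a unit. By Lemma \ref{lem:adjust}(ii), $\bar b$ is the class of $b_0=s_\gamma(\beta-\beta^\flat)$, and we may use $\gamma$ and $b_0$ in the definition of $\xi_d$. Let $m$ be the least exponent attaining the minimum, and put $n=\val h_\gamma(M,b_0^mM)$. As $M$ is sandwiched, this valuation is attained by vectors $v,v'$ whose $\La$-degrees add up to $n+mr$. For $l>m$ we then have $\val h_\gamma(v',b_0^lv)+ld>n+md$, because $r<d$. For $l<m$ the same holds by the choice of $m$. So only the term in $T^{-m-1}$ survives.
\end{proof}

\subsection{Coisotropy}\label{ss:cois}
We return to the whole space. Let $L$ be the lattice of a position, and let $\delta$ be the inverse of $X\mapsto[\beta,X]$ on the spaces $A^{ij}=\Hom_F(V^j,V^i)$ with $i\ne j$. By duality, \eqref{eq:C} says that
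\begin{equation}\label{eq:C'}
\tr(c'\,\delta c)\in\fp_F,\qquad\text{for all }c\in\fP_L\cap A^{ij}\text{ and }c'\in\fP_L\cap A^{ji}.
\end{equation}
We call $\La'=\bigoplus\La'^l$ $d$-admissible if each $\La'^l$ is. In that case we adjust an approximation $\gamma$ to $\beta$ at level $d$ block by block, as in Proposition \ref{prop:ideal}.

If $d=d_{ij}$, at least one of the sets $\{l\mid d_{il}<d\}$ and $\{l\mid d_{jl}<d\}$ contains no block with $\beta_l=0$. Let $z\in Z$ be $-1$ exactly on the blocks of such a set. Then $(\gamma,\theta_\gamma,\beta-\gamma,z)$ is a split datum on $\La'$, and its triple is normalized by $Z$.

\begin{proposition}\label{prop:dich}
\begin{enumerate}
\item If $L$ is coisotropic, then $\xi_d(L^i)+\xi_d(L^{j\#})\ge-d$ for all $i\ne j$ and all $d\ge d_{ij}$.
\item If $L$ is not coisotropic, there are $i\neq j$ such that the following holds, with $d=d_{ij}$. There are a $d$-admissible $\La'$ with $P^d(\La'^l)\subseteq K_L$ for all $l$, a number $\mu\in[d/2,d]$, and elements $v\in L^i$, $w\in L^{j\#}$ and $c'\in\fP_L\cap A^{ji}$, such that
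\[
v\otimes w^*\in\fa_{-\mu}(\La'),\qquad c'\in\fa_{\mu-d}(\La'),\qquad\tr\big(c'\,\delta(v\otimes w^*)\big)\notin\fp_F.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d=d_{ij}$, $2x=\xi_d(L^i)$ and $2y=\xi_d(L^{j\#})$. Suppose that $2x+2y<-d$. We construct data as in (ii). By \eqref{eq:C'} and the monotonicity of $\xi_d$, this will also prove (i).

Apply Lemma \ref{lem:exist} with $(x,-x)$ on $V^i$ and $(-y,y)$ on $V^j$, and keep $\La$ on the other blocks. Then $P^d(\La'^l)\subseteq K_L$ for all $l$. By Lemma \ref{lem:extreme}, choose $v,v'\in L^i$ and $w,w'\in L^{j\#}$ with
\[
\Phi(T)=h_\gamma(\bar v',R\bar v)\,h_\gamma(\bar w,R\bar w')\neq0.
\]
This proper rational function has a pole at $P_i$ or $P_j$, the irreducible polynomials of $\bar b$ on the two blocks. If one block is null, its factor is a monomial, so the pole of the other factor survives. Thus $\Phi$ has a pole belonging to an invertible block. We treat the case where this is $V^i$; the other case is the same, with $w,w'$ in place of $v,v'$.

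Write $\Res_P$ for the coefficient of $T^{-1}$ in the principal part at $P$. The solution of $[\bar b,\bar m]=s_\gamma(\bar c)$ on $A^{ij}$ is
\begin{equation}\label{eq:res}
\bar m=\Res_{P_i}R\,s_\gamma(\bar c)\,R.
\end{equation}
Some $\Res_{P_i}T^m\Phi$ is non-zero. So by Lemma \ref{lem:delta} there is a monomial $\zeta=fb^m$ on $V^i$, of degree $-d-2x-2y$, with
\begin{equation}\label{eq:zeta}
\tr\big((w'\otimes v'^*)\,\zeta\,\delta(v\otimes w^*)\big)\notin\fp_F.
\end{equation}
The monomials $fb^m$, with $m\in\ZZ$, form a group, and each has the same degree for $\La$ and $\La'$. Let $g\le d$ be their least positive degree, and let $\zeta$ have degree $ng$, so $n\ge1$. Write $\zeta=\zeta_1\zeta_2$, with degrees $\lfloor n/2\rfloor g$ and $\lceil n/2\rceil g$, taking $\zeta_1=1$ if $n=1$. Apply $\zeta_1$ to $v$ and the adjoint of $\zeta_2$ to $v'$. Both vectors stay in $L^i$, which is sandwiched. We obtain the required data, with $\mu=d/2$ or $\mu=(d+g)/2$.

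It remains to prove (ii) when \eqref{eq:C'} fails for $(i,j)$, but the inequality of (i) holds at $d=d_{ij}$ for both $(i,j)$ and $(j,i)$. We can then apply Lemma \ref{lem:exist} on $V^i$ and $V^j$ with a common pair $(x,y)$ satisfying $x+y=-d/2$. All generators of $\fP_L$ on $V^i\oplus V^j$ then lie in $\fa_{-d/2}(\La')$. Taking adjoints if necessary, we obtain the data with $\mu=d/2$.
\end{proof}

\section{The lattice of a type}\label{sec:sandwich}

In this section $K=K_L$, and $(K,\rho)$ is a type for $\pi$ which meets $\lambda$. By Mackey's formula, every type on a maximal compact subgroup has such a conjugate. By Lemma \ref{lem:star}(i) and Sylow's theorem, after conjugating by $J^+$ we may and do assume that $Z\subseteq K$. Thus $L=\bigoplus L^i$.

Let $\sQ$ be the image of $J\cap K$ in $\sG$. Then $\rho$ meets $\kappa\otimes\tau_1$ for some irreducible $\tau_1\subseteq\tau|_\sQ$. So it meets $\kappa\otimes\tau'$ for every irreducible $\tau'$ containing $\tau_1$. By (T1) and (T3) we get $\tau'=\tau$, so $\sQ$ is large. It stabilizes each $\gr_tL^i$.

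\subsection{Descent modulo two}
Let $G^Z$ act on $\FF$-valued functions on itself by right translation.

\begin{lemma}\label{lem:descent}
There is a function $f:G^Z\to\FF$, supported on $K^Z$ and with $f(1)=1$, which transforms by $\theta$ under $H^+\cap K^Z$ and has the following property. Let $\alpha$ be a $Z$-stable character of a compact open pro-$p$ subgroup $D$ of $G$. If $\alpha|_{D^Z}$ occurs in the $G^Z$-module generated by $f$, then $\alpha$ occurs in $\pi$. If $D^Z\subseteq K$ and $\alpha|_{D^Z}$ occurs in the $K^Z$-module generated by $f$, then $\rho$ meets $\alpha$.
\end{lemma}

\begin{proof}
Take $\sigma_0$ as in Lemma \ref{lem:star}(ii), for $(H^+,J^+,\theta)$. It is induced from a $Z$-stable character $\alpha_0$, and $Z$ acts by scalars on the $\alpha_0$-eigenspace of $\rho$. Choose a $K$-stable $\cO$-lattice $\cL$ in $\rho$, a vector $v\in e_{\alpha_0}\cL$, and a linear form $\phi=\phi\circ e_{\alpha_0}$ on $\cL$ with $\phi(v)=1$. Let $f(k)$ be the reduction of $\phi(kv)$, for $k\in K^Z$.

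After conjugating $\alpha$ by $G^Z$, respectively $K^Z$, the hypothesis says that for some $y\in K^Z$ the sum of $\alpha(x)^{-1}\phi(yxv)$ over $x\in(D\cap K)^Z$ is a unit. Here we sum over a finite quotient. The summand is invariant under conjugation of $x\in D\cap K$ by $Z$, and non-trivial $Z$-orbits have even size. So the sum over $D\cap K$ is a unit too, and $\rho$ meets $\alpha$.
\end{proof}

\subsection{Perturbing the character}

\begin{theorem}\label{thm:sandwich}
The lattice $L$ is sandwiched.
\end{theorem}

\begin{proof}
Suppose that this fails on $V^i$. Write $E=E_i$ and $e=e_i$, and let $w\in\{\frac1e,\frac1{2e}\}$ be the gap between consecutive jumps of $\La^i$. There is a jump $t$ with $\gr_tL^i\ne0$ and $\gr_{t+w}L^i\ne\gr_{t+w}V^i$. Thus, with $t'=-t-w$, both
\[
X=\gr_tL^i\qquad\text{and}\qquad X'=\gr_{t'}L^{i\#}
\]
are non-zero. Let $c$ be a sum of elements $c(v,v')$, with $v\in L^i\cap\La(t)$ and $v'\in L^{i\#}\cap\La(t')$. Then $c\in\fa_{-w}(\La)$. By \eqref{eq:trivial}, $\rho$ meets the character $\theta\psi_c$ of $H^w(\beta,\La)$, so $\pi$ contains it. Let $\gamma$ be an approximation to $\beta$ at level $w$, with derived element $b$. By Lemma \ref{lem:poly},
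\begin{equation}\label{eq:same}
\bar b+s_\gamma(\bar c)\text{ and }\bar b\text{ have the same characteristic polynomial on }\gr V^i.
\end{equation}
On $V^i$ we have $\sF_\gamma[\bar b]=\gr E$, by Lemma \ref{lem:field}.

\emph{Case 1: $w=1/e$.} Take $c=c(v,v')$, so that $s=s_\gamma(\bar c)$ has rank at most two. With $R=(T-\bar b)^{-1}$, we have $\det(1-aRs)=1-a\tr(Rs)+a^2\Delta$ for some $\Delta$. By \eqref{eq:same} for $\pm c$, both $\tr(Rs)$ and $\Delta$ vanish.

The first condition gives $\tr(xs)=0$ for all $x\in\gr E$. For skew $x\in\gr_wE$ this says that $xX$ is orthogonal to $X'$, that is, $xX\subseteq\gr_{t+w}L^i$. If the involution on $E$ is non-trivial and unramified, then $X$ is everything, by Lemma \ref{lem:finite}, and we have a contradiction. If it is ramified, every $x$ is skew. If it is trivial, then $E=F$. In these two cases $\gr_{t+w}L^i\supseteq(\gr_wE)X$.

So $X$ does not span $\gr_tV^i$ over $k_E$. By Lemma \ref{lem:finite}, $X$ is a line in an anisotropic plane over $\mathbf F_3$. Non-zero $\bar v\in X$ and $\bar v'\in X'$ then span orthogonal anisotropic lines over $\gr E$. But now $\Delta=\varepsilon\,h_\gamma(\bar v,R\bar v)\,h_\gamma(\bar v',R\bar v')\ne0$, a contradiction.

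\emph{Case 2: $w=1/2e$, and both or neither of the residual spaces of $V^i$ is symplectic.} Here $\bar b=0$ on $V^i$, as $\gr_{-w}E=0$. The spaces $X$ and $X'$ lie in the two different classes of jumps. If neither is symplectic, Lemma \ref{lem:finite} gives anisotropic vectors $\bar v\in X$ and $\bar v'\in X'$, and we take $c=c(v,v')$. If both are, it gives hyperbolic pairs $\bar v_1,\bar v_2\in X$ and $\bar v_1',\bar v_2'\in X'$, and we take $c=c(v_1,v_1')+c(v_2,v_2')$. Then $s_\gamma(\bar c)$ exchanges two lines, or two planes, isomorphically. So it is not nilpotent, contrary to \eqref{eq:same}.

\emph{Case 3: $w=1/2e$, and exactly one residual space is symplectic.} Exchanging $L$ and $L^\#$ if necessary, we may assume that it is $W=\gr_{t'}V^i$. Then $X'=W$, and there is $v\in L^i\cap\La(t)$ with $\bar v$ anisotropic. Let $J_i$ be the $J$-group of the $i$th block, and $\kappa_i$ a $\beta_i$-extension of $\theta_i$, reduced to $\FF$. Put $f_0=\prod_{j\ne i}e_{\theta_j}f$. The $\theta_i$-eigenspace of the $J_i$-module generated by $f_0$ is $\kappa_i\otimes M$, with $M\ne0$.

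The group $\mathrm{Sp}(W)$ acts non-trivially on $M$. Otherwise, move $\La$ slightly along an isotropic line of $W$. By (T2) for the $i$th block and Lemma \ref{lem:descent}, $\pi$ would contain the corresponding transfer of $\theta$. By (T1) and (T2), this contradicts the cuspidality of $\tau$.

So the group of transvections along some $\bar u_+\in W$ acts non-trivially on $M$. Lift $\bar u_+$ to a hyperbolic pair $u_\pm$ over $E$, such that $V^i=Eu_+\oplus V_0\oplus Eu_-$ is a Witt decomposition splitting $\La^i$. Define $\La'$ by raising degrees by $\pm w/3$ on $Eu_\pm$, and put $d=2w/3$. On $V^i$ we have $P^+(\La)\subseteq P^d(\La')$ and $\fa_0(\La')\subseteq\fa_0(\La)$, and $J'=P^d(\La'_E)J_i^+$ is the preimage of our group of transvections. The non-trivial characters of $J'/J_i^+$ have the form $\psi_{c_1}$, with $c_1\in\fa_0(\La)\cap\Hom_F(Eu_+,Eu_-)$ skew and $s_\beta(\bar c_1)\neq0$. After conjugating the pair $u_\pm$ by $P(\La_E)$, the $J'$-module generated by $f_0$ contains some such $\kappa_i\otimes\psi_{c_1}$.

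Choose $v'\in L^{i\#}$ with class $\bar u_+$, and put $c=c(v,v')\in\fa_{-d}(\La')$. Because of the support of $f_0$, the $J'$-module it generates is induced from $J'\cap K$. By \eqref{eq:trivial} it therefore contains $\kappa_i\otimes\psi_{c+c_1}$.

By (S3), $\kappa_i|_{J'}$ induces irreducibly to $P^d(\La'^i)$. By (T2), the transfer $\theta'_i$ of $\theta_i$ to $\La'^i$ is intertwined with $\kappa_i|_{P^+(\La'_E)J_i^+}$ by an element of $P^+(\La'^i)$, and by (S3) this element can be taken to be $1$. So the induced representation contains $\theta_i'|_{H^d}$. Hence the module generated by $f_0$ contains the character $\theta'_i\psi_{c+c_1}$ of $H^d(\beta_i,\La'^i)$.

Now let $\gamma$ be an approximation to $\beta$ at level $d$, adjusted on $V^i$ by Lemma \ref{lem:adjust}(ii). On $V^i$ its derived class is zero and $\sF_\gamma=\gr E$. By Lemma \ref{lem:descent}, $\pi$ contains the character $\theta_\gamma\psi_{\beta-\gamma+c+c_1}$ of $H^d(\gamma,\La')$. By Lemma \ref{lem:poly}, the class of $s_\gamma(c+c_1)$ is nilpotent. But it permutes the lines through $\bar u_+$, $\bar u_-$ and $\bar v$ cyclically. This is the final contradiction.
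\end{proof}

\section{Multiplicity one and uniqueness}\label{sec:unique}

For a sandwiched lattice $L$, put $Q_L=J\cap K_L$ and $Q_L^+=J^+\cap K_L$. Then $Q^+_L\supseteq(J^+)^Z$ and $Q_L/Q^+_L=\sG_L$. Let $e_L$ be the idempotent of $\theta|_{H^+\cap K_L}$.

\begin{lemma}\label{lem:sigma}
Let $L$ be sandwiched, and let $(K_L,\rho)$ be a type which meets $\lambda$. Then $\eta|_{Q_L^+}$ has a unique $Z$-stable constituent $\sigma_0$, and it has multiplicity one. If $\kappa_0$ is the representation of $Q_L$ on the corresponding subspace of $\kappa$, then $e_L\rho=\kappa_0\otimes M$ for some representation $M$ of $\sG_L$.
\end{lemma}

\begin{proof}
The image $\mathbf Q$ of $Q_L^+$ in $J^+/H^+$ contains all $Z$-fixed vectors, so $Z$ has no non-zero fixed vector in $\mathbf Q^\perp$. By Lemma \ref{lem:star}(iii), $\mathbf Q^\perp\subseteq\mathbf Q$. So $\eta|_{Q^+_L}$ is multiplicity free, and its constituents form a torsor under the dual of $\mathbf Q^\perp$. At most one of them is $Z$-stable. Now apply Lemma \ref{lem:star}(ii).
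\end{proof}

\begin{lemma}\label{lem:key}
Let $g\in G$, and let $L$ and $L'=gL$ be sandwiched, with $\sG_L$ and $\sG_{L'}$ large. Suppose that $e_{L'}ge_L\ne0$ and $Z\subseteq(Q_{L'}\cap gQ_Lg^{-1})Q^+_{L'}$. Then $g\in J$.
\end{lemma}

\begin{proof}
We may multiply $g$ by $Q_{L'}^+$ on the left and by $Q_L^+$ on the right. By Sylow's theorem we may then assume that $g^{-1}Zg\subseteq Q_L$, and there is $u\in J^+$ with $(gu)^{-1}Zgu\subseteq P(\La_E)$. So each $W_j=(gu)^{-1}V^j$ is $\beta$-stable and splits $\La$. As $H^+\cap\U(V^j)\subseteq K_{L'}$, the element $gu$ intertwines the restriction of $\theta$ to $W_j$ with $\theta_j$. By (S5), $W_j=V^j$.

Thus $g^{-1}zg=uzu^{-1}\in zQ_L^+$ for all $z\in Z$. By Sylow's theorem again, we may assume that $g\in G^Z$. Then $g$ intertwines every $\theta_j$, so by (S3) we may assume that $g\in G_\beta$.

By Lemma \ref{lem:finite}(i), the stabilizer of $L$ in $G_\beta$ fixes no self-dual lattice function normalized by $F[\beta]^\times$ other than $\La$: another one would induce a non-trivial self-dual flag in some residual space. Being compact, this stabilizer does fix one. The same holds for $L'$. Hence $g\La=\La$.
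\end{proof}

\begin{proposition}\label{prop:unique}
Let $(K,\rho)$ be a type for $\pi$ with $K$ maximal compact. Then $\ind_K^G\rho\simeq\pi$, and $(K,\rho)$ is conjugate to a type at a position, which is unique up to $\sG$. Each position carries at most one type.
\end{proposition}

\begin{proof}
By Section \ref{sec:sandwich} we may assume that $K=K_L$, with $L$ sandwiched and $\sG_L$ large, and that $\rho$ meets $\lambda$. Write $Q=Q_L$ and $e=e_L$. Let $(K,\rho')$ be another type which meets $\lambda$, and choose $K$-stable $\cO$-lattices $\cL$ and $\cL'$ in $\rho$ and $\rho'$. For $\varphi\in\Hom_Q(e\cL,e\cL')$, put
\[
T(\varphi)=\Tr_Q^K(\varphi e)=\sum_{k\in K/Q}k\varphi ek^{-1}\in\Hom_K(\cL,\cL').
\]
Mackey's formula gives
\begin{equation}\label{eq:mackey}
eT(\varphi)e=\sum_{k\in Q\backslash K/Q}\Tr_{Y_k}^Q(ek\varphi ek^{-1}e),\qquad Y_k=Q\cap kQk^{-1}.
\end{equation}
If the term of some $k\notin Q$ is non-zero, then $Z\not\subseteq Y_kQ^+$, by Lemma \ref{lem:key}. By Lemmas \ref{lem:star}(ii) and \ref{lem:sigma}, each $Q^+$-map $e\cL\to e\cL'$ is also a $Z$-map. So the trace from $Y_kQ^+$ to $ZY_kQ^+$ is multiplication by an even integer. Therefore $eT(\varphi)e\equiv\varphi\pmod2$, and $\varphi\mapsto eT(\varphi)e$ is an automorphism of $\Hom_Q(e\cL,e\cL')$.

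In particular, the restriction $\Hom_K(\rho,\rho')\to\Hom_Q(e\rho,e\rho')$ is surjective. So $e\rho=\kappa_0\otimes\tau_0$ is irreducible, and it determines $\rho$. By (T1) and (T3), $\tau$ is the only irreducible representation of $\sG$ containing $\tau_0$. By Lemma \ref{lem:finite}, $\tau|_{\sG_L}$ is multiplicity free. Hence $(L,\tau_0)$ is a position, $\rho$ is the only type at it, and $\Hom_Q(\rho,\lambda)$ is a line.

Suppose that $\rho$ also meets the conjugate of $\lambda$ by $g\in G$. After changing $g$ in $gJ^+$, the lattice $g^{-1}L$ is sandwiched, with large stabilizer. Let $Q'$ and $e'$ be the analogues of $Q$ and $e$ for the conjugate cuspidal type. By what we have shown, the identity of $\cL$ is $T(\varphi)$ for some $\varphi\in\End_Q(e\cL)$. Expand $e'=e'T(\varphi)e'$ over $Q'\backslash K/Q$, as in \eqref{eq:mackey}. If $g\notin KJ$, then Lemma \ref{lem:key} makes every term divisible by $2$, which is absurd. So $g\in KJ$.

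By Mackey's formula, $\rho$ has multiplicity one in $\pi$, whence $\ind_K^G\rho\simeq\pi$. Moreover, conjugate types at two positions are conjugate under $J$. As $J$ acts on $\gr V$ through $\sG$, and a sandwiched lattice is determined by its graded pieces, the two positions are $\sG$-conjugate.
\end{proof}

\section{Necessity of coisotropy}\label{sec:necessary}

\begin{proposition}\label{prop:nec}
If a position $(L,\tau_0)$ carries a type $(K,\rho)$, then $L$ is coisotropic.
\end{proposition}

\begin{proof}
Suppose not, and take the data of Proposition \ref{prop:dich}(ii). Filtrations refer to $\La'$. Let $(H_z,N_z,\vartheta)$ be the triple of the associated split datum, and put $c=c(v,w)$. Then $\tr(c'\delta c)\notin\fp_F$.

By Proposition \ref{prop:ideal}, applied on each block, $\vartheta|_{H_z^Z}$ occurs in the $K^Z$-module generated by the function $f$ of Lemma \ref{lem:descent}. So $\rho$ meets $\vartheta$. By \eqref{eq:trivial}, it also meets $\vartheta\psi_c$ on $H_z\cap P^\mu$.

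\emph{Case 1: $\mu=d/2$.} Let $c''$ be the skew part of a suitable unit multiple of $c'$, so that $\psi(\tr c''\delta c)\neq1$. By \eqref{eq:trivial}, $u(c)$ and $u(c'')$ are orthogonal to the image of $N_z\cap K$. By \eqref{eq:pair}, this contradicts Proposition \ref{prop:rigid} and Lemma \ref{lem:star}(iii).

\emph{Case 2: $d/2<\mu<d$.} Put $x=\Cay(\delta c)$. By \eqref{eq:conj} and Corollary \ref{cor:inv}, $K$ meets $x^{-1}zxP^{(d-\mu)+}$. Since $z\in K$, some element of $K$ is congruent to $1-2\delta c$ modulo $\fa_{(d-\mu)+}$. Pairing it with $c'$ contradicts \eqref{eq:trivial}.

\emph{Case 3: $\mu=d$.} Put $s=s_\gamma(\bar c)$. By (T3) and Lemma \ref{lem:poly}, $\bar b\pm s$ and $\bar b$ have the same characteristic polynomial on the block of $\gamma$ containing $V^i\oplus V^j$. Let $P$ be the factor belonging to the $(-1)$-eigenspace of $z$. By Hensel's lemma, $b+s_\gamma(c)$ has a corresponding orthogonal summand, which is $\gamma$-stable and splits $\La'$. Let $z_c\in G$ be $-1$ on this summand and $1$ on its orthogonal.

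The part of $\beta-\gamma+c$ which anticommutes with $z_c$ lies in $\ker s_\gamma$. By (S2), a conjugation by $P^+$ removes it modulo $\fa_{-d+}$, and leaves a split datum with involution $z_c$. By Corollary \ref{cor:inv}, $K$ meets $z_cP^+$. As $c'\in\fa_0$, \eqref{eq:trivial} gives $\tr(c'z_c)\in\fp_F$.

On the other hand, $\bar z_c=1-2\Res_P(T-\bar b-s)^{-1}$ on our block of $\gamma$. Since $s$ has rank at most two, the determinant and the adjugate of $T-\bar b-as$ have degree at most two in $a$. The determinant takes the same value at $a=0,\pm1$, so it is constant. Hence
\[
(T-\bar b-s)^{-1}=R+RsR+RsRsR.
\]
Only the middle term contributes to $A^{ij}$. By \eqref{eq:res}, the $A^{ij}$-component of $\bar z_c$ is $\pm2$ times that of the class of $\delta c$. So $\tr(c'\delta c)\in\fp_F$, a contradiction.
\end{proof}

\section{Existence of types}\label{sec:exist}

Let $(L,\tau_0)$ be a coisotropic position, and put $K=K_L$, $Q=Q_L$ and $Q^+=Q_L^+$.

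\subsection{The Brauer homomorphism}
For $Y\subseteq Z$, let $\cH(G^Y)$ be the Hecke algebra of $G^Y$ over $\FF$, for the measure giving compact open pro-$p$ subgroups volume $1$. Put $\cH=\cH(G)$. Restriction of functions is an algebra homomorphism $\Br_Y:\cH^Z\to\cH(G^Y)^Z$ \cite{TV}. It maps $\FF[K]^Z$ onto $\FF[K^Y]^Z$, and it sends the idempotent of a $Z$-stable character of a pro-$p$ group to that of its restriction.

Choose a $Z$-stable polarization $(D_0,\alpha_0)$ of $(H^+,J^+,\theta)$ whose Lagrangian contains a maximal totally isotropic subspace of the image of $Q^+$. Let $e_0$ and $e_1$ be the idempotents of $\alpha_0$ and of $\alpha_0|_{D_0\cap K}$. Write $e_1$ as a sum of orthogonal primitive idempotents of $\FF[K]^Z$, and let $\mathbf j$ be the sum of those not killed by $\Br_Z$. Since $(J^+)^Z\subseteq K$,
\[
\Br_Z(\mathbf j)=\Br_Z(e_1)=\Br_Z(e_0).
\]
Rosenberg's lemma states that, in a finite-dimensional algebra, a primitive idempotent lying in a sum of two-sided ideals lies in one of them \cite{The}. Since surjections preserve primitivity, we obtain
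\begin{equation}\label{eq:ros}
\Br_Z(e_0)\in\Br_Z(\mathfrak I)\ \Longrightarrow\ \Br_Y(\mathbf j)\in\mathfrak I,\qquad\text{for each two-sided ideal $\mathfrak I$ of }\FF[K^Y]^Z.
\end{equation}

\begin{lemma}\label{lem:inj}
The map $\Br_Z$ is injective on $\mathbf j\cH^Z\mathbf j$.
\end{lemma}

\begin{proof}
Suppose that $G^Y$ is the stabilizer of a partition of the blocks, and that some part $I'$ has at least two elements. Let $d$ be its diameter. By Proposition \ref{prop:dich}(i) and Lemma \ref{lem:exist}, there is a $d$-admissible $\La'$ on $V'=\bigoplus_{i\in I'}V^i$ with $L\cap V'\subseteq\La'(x)$ and $L^\#\cap V'\subseteq\La'(y)$, where $x+y=-d/2$. So on $V'$ we have $\fP_L\subseteq\fa_{-d/2}(\La')$ and $P^{d/2+}(\La')\subseteq K$.

Let $(H_z,N_z,\vartheta)$ be an associated triple on $V'$, as in \S\ref{ss:cois}. Then $H_z\subseteq K$. The orthogonal of the image of $N_z\cap K$ consists of the $u(c)$ with $c\in\fP_L$ skew and off-diagonal. It is totally isotropic, by \eqref{eq:pair} and \eqref{eq:C'}. So the triple has a $Z$-stable polarization inside $K$. Let $\mathbf e\in\FF[K^Y]^Z$ be its idempotent, and put $Y'=\langle Y,z\rangle$.

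By Proposition \ref{prop:rigid}, restriction to $G^{Y'}$ is injective on $\mathbf e\cH(G^Y)\mathbf e$. The idempotent $\Br_Z(\mathbf e)$ generates the same ideal of $\FF[K^Z]$ as the idempotent of $\vartheta|_{H_z^Z}$. By Proposition \ref{prop:ideal}, this ideal contains $\Br_Z(e_0)$. So \eqref{eq:ros} gives $\Br_Y(\mathbf j)=\sum_la_l\mathbf eb_l$, with $a_l,b_l\in\FF[K^Y]^Z$.

Let $x\in\mathbf j\cH^Z\mathbf j$ satisfy $\Br_{Y'}(x)=0$. Then every $\mathbf eb_l\Br_Y(x)a_m\mathbf e$ vanishes on $G^{Y'}$, so it is zero. Hence $\Br_Y(x)=0$. Starting from $Y=1$, we reach the centralizer $G^Z$ in finitely many steps.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Every type for $\pi$ on a maximal compact subgroup induces irreducibly to $\pi$. Taking positions gives a bijection from the conjugacy classes of such types to the $\sG$-orbits of positions $(L,\tau_0)$ with $L$ coisotropic.
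\end{theorem}

\begin{proof}
By Propositions \ref{prop:unique} and \ref{prop:nec}, it remains to construct a type at our position.

By rigidity of $(H^+,J^+,\theta)$, the group $Z$ acts trivially on $e_0\cH e_0$, and $\Br_Z$ is injective on it. With Lemma \ref{lem:inj}, this gives
\begin{equation}\label{eq:equiv}
\mathbf je_0\mathbf j=\mathbf j,\qquad e_0\mathbf je_0=e_0.
\end{equation}
So left multiplication by $e_0$ embeds $\mathbf j\cH e_0$ in $e_0\cH e_0$. Hence $Z$ acts trivially on $\mathbf j\cH e_0$, and $\Br_Z$ is injective there too. We draw two conclusions.

First, $x\mapsto xe_0$ embeds $\mathbf j\FF[K](e_1-\mathbf j)$ in $\mathbf j\cH e_0$, because $xe_0$ restricts to $x$ on $K$. So this space is fixed by $Z$, and $\Br_Z$ is injective on it. But $\Br_Z(e_1-\mathbf j)=0$, so the space is zero. By symmetry, $\mathbf j$ is central in $e_1\FF[K]e_1$. It therefore lifts to a central idempotent $\hat{\mathbf j}$ of $e_1\cO[K]e_1$.

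Secondly, $x\mapsto\mathbf jx$ embeds $e_1\FF[J^+]e_0$ in $\mathbf j\cH e_0$. Indeed $e_1\FF[Q^+]$ is a simple right module, and distinct cosets of $Q^+$ in $J^+$ lie in distinct cosets of $K$. So $\Br_Z$ is injective on $e_1\FF[J^+]e_0$. Its image there is a line, whereas the space has dimension $[D_0:(D_0\cap K)H^+]$. Thus $D_0=(D_0\cap K)H^+$ and $e_0=e_\theta e_1$.

It follows that $e_0$ commutes with the algebra $C=e_1\mathbb C[Q]e_1$, and that $e_1\eta$ is a line. Let $\kappa_0$ be the $Q$-subrepresentation of $\kappa$ generated by this line. Then $M\mapsto e_1(\kappa_0\otimes M)$ identifies representations of $\sG_L$ with $C$-modules. If $\pi'$ is a representation of $G$ with $\theta$-eigenspace $\kappa\otimes M'$, then $e_0\pi'$ corresponds to $M'|_{\sG_L}$.

Let $\pi'$ be irreducible and $\cO$-integral. By \eqref{eq:equiv}, the $C$-linear map $\hat{\mathbf j}:e_0\pi'\to\hat{\mathbf j}\pi'$ is bijective on the reduction of a lattice, so it is bijective. This applies to $\pi$. So there is an irreducible $\rho\subseteq\pi|_K$ such that $\hat{\mathbf j}\rho$ contains $\tau_0$; in particular $\rho$ meets $\kappa\otimes\tau_0$. If an integral irreducible $\pi'$ contains $\rho$, then $M'$ contains $\tau_0$, and hence $\tau$. So $\pi'\simeq\pi$.

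Finally, let $\pi'$ be any irreducible representation containing $\rho$. It is a subquotient of a representation parabolically induced from a cuspidal one. An unramified twist of the latter does not change the restriction of the induced representation to $K$, and a suitable twist makes all the subquotients integral \cite[II.4]{Vig}. One of these contains $\rho$, so it is $\pi$. Thus $\pi'$ is inertially equivalent to $\pi$, and $\pi'\simeq\pi$. Hence $(K,\rho)$ is a type at $(L,\tau_0)$.
\end{proof}

\section{The numerical criterion}

We end by making \eqref{eq:C} explicit for the lattices $L=\bigoplus\La^i(t_i)$. By Lemma \ref{lem:finite}, every position has this form, unless some residual space is an orthogonal line over a proper extension of $k_F$, or an anisotropic orthogonal plane over $\mathbf F_3$.

For a block $V^i$ and $d>0$, let $r$ and $F^\flat$ be as in Section \ref{sec:move}, and put $e^\flat=e(F^\flat/F)$. Define
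\[
\xi_{i,d}(t)=\min_{m\ge0}\left(\frac{\lceil e^\flat(2t-mr)\rceil}{e^\flat}+md\right).
\]

\begin{corollary}\label{cor:numerical}
Let $L$ be a vertex lattice with $L=\bigoplus\La^i(t_i)$ and $L^\#=\bigoplus\La^i(t_i')$, where $t_i$ and $t_i'$ are jumps of $\La^i$. Then $(L,\tau)$ carries a type if and only if
\[
\xi_{i,d_{ij}}(t_i)+\xi_{j,d_{ij}}(t'_j)>-d_{ij},\qquad\text{for all }i\ne j.
\]
\end{corollary}

\begin{proof}
By self-duality, $\xi_d(\La^i(t))=\xi_{i,d}(t)$. Suppose that the inequalities hold, and let $d=d_{ij}$. Lemma \ref{lem:exist} gives an admissible $\La'$ with $\fP_L\subseteq\fa_{-d/2+}(\La')$ on $V^i\oplus V^j$. Then \eqref{eq:C'} follows from Lemma \ref{lem:delta}.

Conversely, Proposition \ref{prop:dich}(i) gives the weak inequalities. If one of them is an equality, the construction in its proof yields \eqref{eq:zeta} with $\zeta$ of degree zero. Such an element preserves the lattices of $\La$ on its block, so \eqref{eq:C'} fails.
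\end{proof}

\begin{example}\label{ex}
Let $e\ge2$ be a power of $2$, and let $n\ge3$ be odd. Let $E=F[\varpi]$, where $\varpi^e$ is a uniformizer of $F$, with the involution $\varpi\mapsto-\varpi$. Give $E$ the symplectic form $\mathrm{Tr}_{E/F}(\varpi\bar xy)$. Take $V=E\perp E$ and $\beta=(\varpi^{-n},\varpi^{-1})$. The resulting cuspidal representations of $\mathrm{Sp}_{2e}(F)$ are tame and toral.

In each block $\fp_E^m=\La(\frac{2m+1}{2e})$ and $(\fp_E^m)^\#=\fp_E^{-m}$. So the positions are given by the lattices $L_{a,b}=\fp_E^{-a}\oplus\fp_E^{-b}$ with $0\le a,b\le e/2$. We have $d_{12}=n/e$. At this level $r=0$ on the first block, while $F^\flat=F$ and $r=1/e$ on the second. By Corollary \ref{cor:numerical}, $L_{a,b}$ carries a type if and only if
\[
a\le n(b+1)\qquad\text{and}\qquad\tfrac e2-a\le n\big(\tfrac e2-b+1\big).
\]
On the other hand, the off-diagonal part of $J$ is that of $P^{(n+1)/2e}(\La)$. So the type is induced from $(J,\lambda)$ only when $|a-b|\le(n+1)/2$.

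For $n=3$ and $G=\mathrm{Sp}_{16}(F)$ there are $25$ positions. Exactly $23$ of them carry types, and $19$ of these types are induced from $(J,\lambda)$. By Theorem \ref{thm:main}, the other four are not induced from any conjugate of it. So the unicity of types fails for this group for every odd $p$.
\end{example}

\end{document}
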